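# Optimal Refinement in Dynamic Discretisation Discovery Independently of the Time Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic discretisation discovery solves continuous-time service network design by adding time points to a relaxation until the conflicts in its solutions disappear. The optimal refinement problem asks for the fewest time points that fix all conflicts of a given solution. Helber, Bachtler, and Wüllner represent these conflicts by a graph whose size and construction time are pseudo-polynomial.

We remove the dependence on the time horizon. We give an exact criterion on a graph whose size is at most linear in the timed arc copies that *any* feasible refinement creates along the solution's paths, and we construct it in time near-linear in the same quantity. If each arc carries at most $\mu$ consolidations, the graph yields a refinement within a factor $\mu$ of the optimum, so the case $\mu=1$ is solved exactly. Two lower bounds complement this. For $\mu=2$ the problem is NEXP-complete, which unconditionally excludes a mixed-integer formulation that can be built in polynomial time. Under the Unique Games Conjecture, the factor $\mu$ is best possible for every $\mu\ge2$.

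## 1 Introduction

In continuous-time service network design (SND), a carrier chooses paths and dispatch times for shipments that save costs by sharing vehicles. The leading exact methods [5, 9, 14] follow the dynamic discretisation discovery (DDD) framework of Boland et al. [2]. They solve a relaxation built from a few time points. If its solution cannot be scheduled, they add time points that prevent the responsible *conflicts* from returning. Every added point enlarges the next relaxation, so one would like to add few.

Shu et al. [14], building on Marshall et al. [9], describe the conflicts as too-long paths in a graph derived from the solution. Wüllner and Helber [15] pose the *optimal refinement problem* (ORP) of fixing all such paths with a minimum discretisation. They prove it NP-hard and give an integer program that lists the paths individually.

There can be exponentially many of these paths. Helber, Bachtler, and Wüllner [6] therefore merge them into a time-expanded graph $D_{\mathcal W}$. Their main theorem says that one propagation through $D_{\mathcal W}$ decides whether a discretisation fixes all conflicts. They build $D_{\mathcal W}$ in $O(|A(D_S)|\cdot H)$ time, where $D_S$ is the dispatch-node graph and $H$ the time horizon. To our knowledge, this is the best existing result, and no approximation guarantee for the ORP has been given.

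The horizon can be exponential in the input length, and $D_{\mathcal W}$ can be exponentially large even when one time point per arc suffices (Example 14). This leads to our question:

> Can the effort of refinement be bounded by the number of time points that are actually needed?

Let OPT be this number, $\mathcal K$ the set of commodities, and $\mu$ the largest number of consolidations on one arc. Our contributions are as follows.

- We give an exact criterion on a new graph, the *cell graph* (Theorem 6). It has size $O(\sigma^*)$ and is built in $O(\sigma^*\log\sigma^*)$ time, where $\sigma^*\le|\mathcal K|\cdot\mathrm{OPT}+2|V(D_S)|$. Any given discretisation can be tested in strongly polynomial time (Theorem 9).
- In the time needed to build the graph we obtain a $\mu$-approximation, which is optimal for $\mu=1$ (Theorem 10). We also obtain an exact integer program whose dimensions are polynomial in $|V(D_S)|$ and OPT (Theorem 11).
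- The dependence on OPT cannot be dropped. Deciding $\mathrm{OPT}\le K$ is NP-complete for unary $K$ and NEXP-complete for binary $K$, already for $\mu=2$ (Theorem 16).
- Under the Unique Games Conjecture, a factor $\mu-\varepsilon$ is NP-hard to achieve for every fixed $\mu\ge2$ (Theorem 20). A proof of the conjecture was recently announced [12]. We keep it as an explicit hypothesis, which is used only in Section 4.3.

We identify dispatch times that no continuation of a walk can tell apart. This is the Myhill–Nerode principle. Our construction adapts the interval memoisation that Abío et al. [1] use for decision diagrams of knapsack constraints; see also [10]. Our lower bound on the number of time points extends the idea behind the significant time points of [14] from single arcs to arbitrary conflicts.

## 2 The Optimal Refinement Problem

We use the setting of [6]. All intervals consist of integers. For a walk $W=u_0\dots u_n$, we write $Wu_i$ for its prefix up to position $i$, $u_iW$ for its suffix from position $i$, and $\tau(W)$ for its length.

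An SND instance has a network $D$ with positive integer travel times $\tau$. Each commodity $k\in\mathcal K$ has an origin $o_k$, a destination $d_k$, a release time $r_k\in\mathbb N$, and a deadline $\ell_k\in\mathbb N$. The horizon is $H=1+\max_k\ell_k$. Costs play no role in refinement.

A *solution* $S$ consists of an $o_kd_k$-path $P_k$ for each commodity and a set $\mathcal C$ of *consolidations*. A consolidation $c$ is an arc $a(c)$ together with a non-empty set $\kappa(c)$ of commodities. The consolidations on an arc partition the commodities that use it. We put $\tau(c)=\tau(a(c))$. The number of consolidations on $a$ is $\mu_a$, and $\mu=\max_a\mu_a$.

The *dispatch-node graph* $D_S$ has a node $u=(v,k)$ for every $k$ and $v\in P_k$, with bounds
$$\underline t(u)=r_k+\operatorname{dist}_\tau(o_k,v),\qquad \overline t(u)=\ell_k-\operatorname{dist}_\tau(v,d_k).$$
If $a(c)=vv'$, we call the nodes $(v,k)$ and $(v',k)$ with $k\in\kappa(c)$ the *tails* and *heads* of $c$. The graph has an arc of length $\tau(c)$ from every tail of $c$ to every head of $c$. A node $u$ is a tail of at most one consolidation, denoted $c^+(u)$. As in [6], we assume $\underline t(u)\le\overline t(u)$ for all $u$, so both bounds lie in $[0,H)$. The graph may contain cycles.

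A *discretisation* $\mathcal T$ consists of sets $\{0,H\}\subseteq\mathcal T_a\subseteq[0,H]$ for $a\in A(D)$. Let $\lfloor t\rfloor_a$ be the largest element of $\mathcal T_a$ not exceeding $t$. For a walk $W=u_0\dots u_n$ in $D_S$ over the network arcs $a_1,\dots,a_n$, the *real* and *relaxed arrival times* are
$$t_W(i)=\underline t(u_0)+\tau(Wu_i),\qquad \pi_W(0)=\underline t(u_0),\quad \pi_W(i)=\lfloor\pi_W(i-1)\rfloor_{a_i}+\tau(a_i).$$
The walk is a *too-long path* if its *lateness* $t_W(n)-\overline t(u_n)$ is positive. It is *minimal* if no proper sub-walk is too-long, and *relaxed too-long* if $\pi_W(n)>\overline t(u_n)$.

We call $\mathcal T$ *valid* if every minimal too-long path is relaxed too-long. The full discretisation is valid. The ORP asks for a valid $\mathcal T$ minimising $\sum_a(|\mathcal T_a|-2)$, and OPT is this minimum. The size in [6] also counts $0$ and $H$; our approximation and hardness results hold under both conventions. We further define
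$$\sigma(\mathcal T)=\sum_{k\in\mathcal K}\sum_{a\in P_k}|\mathcal T_a|=\sum_{c\in\mathcal C}|\kappa(c)|\,|\mathcal T_{a(c)}|,\qquad \sigma^*=\min\{\sigma(\mathcal T):\mathcal T\text{ valid}\}.$$
A path uses each arc at most once, so $\sigma^*\le|\mathcal K|\cdot\mathrm{OPT}+2|V(D_S)|$. Running times count arithmetic operations, with $\underline t$ and $\overline t$ given.

The following lemma restates one from [6, Section 4.2].

**Lemma 1 (Losses).** *A too-long path $W$ with lateness $\lambda$ and network arcs $a_1,\dots,a_n$ is relaxed too-long if and only if there are integers $0\le\xi_1\le\dots\le\xi_n<\lambda$, called losses, with $t_W(i-1)-\xi_i\in\mathcal T_{a_i}$ for all $i$.*

*Proof.* If $W$ is relaxed too-long, take $\xi_i=t_W(i)-\pi_W(i)$. Conversely, given losses, induction yields $\pi_W(i)\ge t_W(i)-\xi_i$, so $\pi_W(n)>\overline t(u_n)$. ∎

## 3 A Horizon-Independent Representation

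The graph $D_{\mathcal W}$ of [6] has a node $(u_i,t_W(i))$ for every position of every minimal too-long path. It thus separates any two different arrival times. We separate two times only if some continuation is punctual for one and late for the other.

### 3.1 Thresholds and Cells

Call a walk *clean* if none of its sub-walks, including itself, is too-long.

**Definition 2 (Histories, continuations, and cells).** A *history* of $c\in\mathcal C$ is a clean walk ending at a tail of $c$. A *continuation* of $c$ is a clean walk $X=u_0\dots u_n$ starting at a head of $c$. Single nodes are allowed in both cases. The *threshold* of $X$ is
$$\theta(X)=1-\tau(c)+\min_j\big(\overline t(u_j)-\tau(Xu_j)\big).$$
Let $\Theta_c$ be the set of thresholds of continuations of $c$. The points of $\{0,H\}\cup(\Theta_c\cap[0,H])$ cut $[0,H)$ into intervals $[t,t')$, the *cells* of $c$.

So $\theta(X)$ is the first dispatch time of $c$ that makes $X$ late somewhere. For a walk $Y=u_0\dots u_n$, put
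$$\rho(Y)=\max_i\,t_{u_iY}(n-i),\qquad \rho_{\mathcal T}(Y)=\max_i\,\pi_{u_iY}(n-i).$$
Clearly $\rho_{\mathcal T}(Y)\le\rho(Y)$. If $Y$ is a history and $u$ a head of $c$, monotonicity of rounding gives
$$\rho(Yu)=\max\{\underline t(u),\rho(Y)+\tau(c)\},\qquad \rho_{\mathcal T}(Yu)=\max\{\underline t(u),\lfloor\rho_{\mathcal T}(Y)\rfloor_{a(c)}+\tau(c)\}.\tag{1}$$
If $X$ is a continuation of $c$, a too-long sub-walk of the concatenation $YX$ must start in $Y$ and end in $X$. Hence
$$YX\text{ is clean}\iff\rho(Y)<\theta(X).\tag{2}$$

**Lemma 3.** *For a head $u$ of $c$, let*
$$Z_u=\{\overline t(u)+1\}\cup\big(\Theta_{c^+(u)}\cap(\underline t(u),\overline t(u)]\big),$$
*where the second set is empty if $c^+(u)$ does not exist. Then $\Theta_c+\tau(c)$ is the union of the sets $Z_u$ over all heads $u$ of $c$.*

*Proof.* The single node $u$ has $\theta(u)+\tau(c)=\overline t(u)+1$. By (2), the other continuations starting at $u$ are the walks $uX'$, where $X'$ is a continuation of $c^+(u)$ with $\theta(X')>\underline t(u)$. They satisfy $\theta(uX')+\tau(c)=\min\{\overline t(u)+1,\theta(X')\}$. ∎

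It follows that all times in a cell move on together.

**Lemma 4.** *Let $J$ be a cell of $c$. Let $u$ be a head of $c$ such that $c'=c^+(u)$ exists and $\underline t(u)\le\min J+\tau(c)\le\overline t(u)$. Then $J+\tau(c)\subseteq[\underline t(u),\overline t(u)]\cap J'$ for some cell $J'$ of $c'$.*

*Proof.* By Lemma 3, the interval $(\min J+\tau(c),\max J+\tau(c)]$ misses $Z_u$. It misses $\overline t(u)+1$, so it lies in $(\underline t(u),\overline t(u)]$. Therefore it also misses $\Theta_{c'}$. ∎

In this situation we say that there is a *step* from $(c,J)$ to $(c',J')$ via $u$.

### 3.2 A Cell-Based Criterion

**Definition 5 (Cell graph).** A pair $(c,J)$ of a consolidation and one of its cells is *initial* if $\underline t(u)\in J$ for some tail $u$ of $c$. The nodes of the *cell graph* $G_S$ are the pairs reachable by steps from initial pairs. Its arcs are the steps between them. For a node $w=(c,J)$, put $a(w)=a(c)$, $\tau(w)=\tau(c)$, and
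$$\alpha_w=\min J,\qquad \beta_w=\min\big(\{\max J\}\cup\{\underline t(u)\in J:u\text{ a tail of }c\}\big).$$

The graph is acyclic, because $\max J$ increases with every step.

**Theorem 6.** *For every discretisation $\mathcal T$, the following are equivalent.*

1. *$\mathcal T$ is valid.*
2. *There are points $x_w\in\mathcal T_{a(w)}\cap[\alpha_w,\beta_w]$ for $w\in V(G_S)$ such that $x_{w'}\le x_w+\tau(w)$ for all $ww'\in A(G_S)$.*
3. *The values $p_w=\big\lfloor\min\big(\{\beta_w\}\cup\{p_{w'}+\tau(w'):w'w\in A(G_S)\}\big)\big\rfloor_{a(w)}$ satisfy $p_w\ge\alpha_w$ for all $w$.*

*Proof.* If statement 3 holds, then $x=p$ satisfies statement 2. If $x$ satisfies statement 2, induction along a topological order gives $p_w\ge x_w\ge\alpha_w$. So these two statements are equivalent.

Now let $\mathcal T$ be valid. For $w=(c,J)$, let $\mathcal Y_w$ be the set of histories $Y$ of $c$ with $\rho(Y)\in J$. If $w$ is initial, this set contains a single-node walk. If $ww'$ is a step via $u$ and $Y\in\mathcal Y_w$, then $Yu\in\mathcal Y_{w'}$ by Lemma 4, (1), and (2). So all these sets are non-empty, and we can define
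$$x_w=\min\{\lfloor\rho_{\mathcal T}(Y)\rfloor_{a(w)}:Y\in\mathcal Y_w\}.$$
The inequality $\rho_{\mathcal T}\le\rho$ and the single-node histories give $x_w\le\beta_w$.

Let $Y$ attain the minimum. We claim that $x_w\ge\alpha_w$. This is clear if $\alpha_w=0$. Otherwise $\alpha_w=\theta(X)$ for a continuation $X$ of $c$. Since $\rho(Y)\ge\theta(X)$, the walk $YX$ is not clean. It thus contains a minimal too-long path $W$, which starts in $Y$ and ends at some node $u'$ of $X$. The final relaxed arrival time of $W$ is at most $x_w+\tau(c)+\tau(Xu')$, and by validity it exceeds $\overline t(u')$. Hence
$$x_w\ge1-\tau(c)+\overline t(u')-\tau(Xu')\ge\theta(X)=\alpha_w.$$

For a step $ww'$ via $u$, the claim gives $x_w+\tau(w)\ge\underline t(u)$. So (1) yields $x_{w'}\le\rho_{\mathcal T}(Yu)=x_w+\tau(w)$, and statement 2 holds.

Conversely, let $x$ satisfy statement 2, and let $W=u_0\dots u_n$ be a minimal too-long path with lateness $\lambda$. For $i\in[1,n]$, let $c_i$ be the consolidation of its $i$th arc, let $J_i$ be the cell of $c_i$ containing $t_W(i-1)$, and put $w_i=(c_i,J_i)$.

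By minimality, $u_iW$ is a continuation of $c_i$, and $W$ is late only at its last node. So $\theta(u_iW)=t_W(i-1)+1-\lambda$, which implies
$$\min J_i>t_W(i-1)-\lambda.\tag{3}$$
Since $u_iW$ is not too-long, $\underline t(u_i)\le t_W(i)-\lambda$. For $1\le i<n$ we obtain
$$\underline t(u_i)<\min J_i+\tau(c_i)\le t_W(i)\le\overline t(u_i),$$
so there is a step from $w_i$ to $w_{i+1}$. As $w_1$ is initial, $w_1\dots w_n$ is a path in $G_S$.

Put $\xi_i=t_W(i-1)-x_{w_i}$. Then $\xi_1\ge0$ because $\beta_{w_1}\le\underline t(u_0)$. The arc inequalities make the $\xi_i$ non-decreasing, and (3) gives $\xi_n<\lambda$. By Lemma 1, $W$ is relaxed too-long. ∎

**Example 7.** The running example of [6] is a path $v_1v_2v_3$ with travel times $2$. Three commodities travel from $v_1$ to $v_2$ within $[1,3]$, from $v_1$ to $v_3$ within $[0,8]$, and from $v_2$ to $v_3$ within $[1,3]$. Each arc carries one consolidation, $c_1$ and $c_2$ respectively. Lemma 3 gives $\Theta_{c_2}=\{2,7\}$ and $\Theta_{c_1}=\{2,5\}$.

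The nodes of $G_S$ are $(c_1,[0,2))$, $(c_2,[0,2))$, and $(c_2,[2,7))$, with ranges $[\alpha_w,\beta_w]$ equal to $[0,0]$, $[0,1]$, and $[2,2]$. The only arc joins the first node to the last. So $\mathcal T$ is valid exactly when $2\in\mathcal T_{v_2v_3}$.

The criterion also bounds the size of its own graph. Let $\nu_c$ be the number of nodes $(c,J)$ with $0\notin J$.

**Corollary 8.** *Every valid $\mathcal T$ satisfies $\nu_c\le|\mathcal T_{a(c)}|-2$ for all $c$. Consequently,*
$$|V(G_S)|\le\mu\cdot\mathrm{OPT}+|\mathcal C|\qquad\text{and}\qquad |V(G_S)|,\ |A(G_S)|\le\sigma^*.$$
*Moreover, $|V(G_S)|\le|V(D_{\mathcal W})|+|\mathcal C|$.*

*Proof.* The cells of $c$ are disjoint, and by Theorem 6 each one occurring in $G_S$ contains a point of $\mathcal T_{a(c)}$. At most one contains $0$, and none contains $H$. A node $(c,J)$ has at most $|\kappa(c)|$ outgoing arcs. This proves all bounds except the last.

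For $w=(c,J)$ with $\alpha_w>0$, consider the minimal too-long path found inside $YX$ in the preceding proof. It visits a tail of $c$ at a real time in $[\theta(X),\rho(Y)]\subseteq J$. This assigns distinct nodes of $D_{\mathcal W}$ to distinct such $w$. ∎

### 3.3 Constructing the Cell Graph

The sets $\Theta_c$ may be much larger than $G_S$, so we must not compute them. The following procedure finds only the cell of $c$ containing a given $t\in[0,H)$. We call it with $(c^+(u),\underline t(u))$ for every tail $u$.

**Algorithm 1: $\mathrm{Cell}(c,t)$.**

1. If a stored cell of $c$ contains $t$, return it.
2. Set $lo\gets0$ and $hi\gets H$.
3. For each head $u$ of $c$ with $t+\tau(c)>\overline t(u)$, set $lo\gets\max\{lo,\overline t(u)+1-\tau(c)\}$.
4. For each other head $u$, set $hi\gets\min\{hi,\overline t(u)+1-\tau(c)\}$ and, if $c^+(u)$ exists:
   - compute $[lo',hi')\gets\mathrm{Cell}(c^+(u),\max\{\underline t(u),t+\tau(c)\})$;
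   - set $hi\gets\min\{hi,hi'-\tau(c)\}$;
   - if $lo'>\underline t(u)$, set $lo\gets\max\{lo,lo'-\tau(c)\}$.
5. Store $[lo,hi)$ as a cell of $c$ and return it.

**Theorem 9.** *The cell graph can be constructed in $O(\sigma^*\log\sigma^*)$ time. Whether a given discretisation $\mathcal T$ is valid can be decided in $O(\sigma(\mathcal T)\log\sigma(\mathcal T))$ time.*

*Proof.* The time argument increases with each recursive call and stays below $H$, so the procedure terminates.

We show that each call returns the correct cell, by induction on the order in which calls finish. By Lemma 3, we need, for each head $u$, the largest element of $Z_u$ not exceeding $t+\tau(c)$ and the smallest one exceeding it. In line 3, the former is $\overline t(u)+1$ and the latter does not exist. In line 4, the latter is $\min\{\overline t(u)+1,hi'\}$. The former exists exactly when $lo'>\underline t(u)$, and then equals $lo'$. The algorithm uses precisely these values.

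Next we show that the stored cells are the nodes of $G_S$. The top-level calls find the initial pairs. Consider a call with cell $J$ that recurses via $u$. If $\min J+\tau(c)\ge\underline t(u)$, the recursion follows a step. Otherwise $(\underline t(u),t+\tau(c)]$ misses $Z_u$ and hence $\Theta_{c^+(u)}$, so the recursion finds the initial cell containing $\underline t(u)$. Conversely, Lemma 4 shows that every step out of a stored cell is followed. The arcs can be recorded in line 5, when $\min J$ is known. The top-level calls provide the values $\beta_w$.

Say that a call is *fresh* if it passes line 1. Suppose two fresh calls had the same consolidation and cell. Neither can finish before the other starts, so one is nested in the other. But line 4 shows that the returned value of $hi$ strictly increases from a call to each call it makes, a contradiction.

Hence there is one fresh call per node $(c,J)$, and it makes at most $|\kappa(c)|$ further calls. By Corollary 8 there are $O(\sigma^*)$ calls in total. With a balanced search tree for each consolidation, lines 1 and 5 take logarithmic time.

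To test $\mathcal T$, run the construction and stop as soon as some $c$ has received more than $|\mathcal T_{a(c)}|$ fresh calls. In that case $\mathcal T$ is invalid by Corollary 8. Otherwise, evaluate statement 3 of Theorem 6. ∎

If arrays of length $H$ replace the search trees, the construction takes $O(|V(D_S)|\cdot H)$ time. So the bound of [6] is also matched or improved when the horizon is short.

### 3.4 Solving the ORP using $G_S$

The left endpoints of the cells already form a good refinement.

**Theorem 10.** *The discretisation $\mathcal T^\circ_a=\{0,H\}\cup\{\alpha_w:a(w)=a\}$ is valid and can be computed in $O(\sigma^*\log\sigma^*)$ time. For every valid $\mathcal T$ and every arc $a$,*
$$|\mathcal T^\circ_a|-2\le\mu_a\,(|\mathcal T_a|-2).$$
*In particular, $\mathcal T^\circ$ is a $\mu$-approximation, and it is optimal if $\mu=1$.*

*Proof.* For each arc $ww'$, the time $\alpha_w+\tau(w)$ lies in the cell of $w'$. So $x=\alpha$ satisfies statement 2 of Theorem 6. Also $|\mathcal T^\circ_a|-2\le\sum_{c:a(c)=a}\nu_c$, and Corollary 8 applies. ∎

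For an exact solution, it remains to decide which nodes on the same arc share a time point. Order the nodes arbitrarily. Let $\Pi$ contain the pairs $(w,w')$ such that $w'$ precedes $w$, $a(w)=a(w')$, and their cells intersect. Add a pair $(w,0)$ whenever $\alpha_w=0$, and fix $x_0=0$. Consider
$$
\begin{aligned}
\min\quad&|V(G_S)|-\sum_{(w,w')\in\Pi}z_{ww'}\\
\text{s.t.}\quad&x_{w'}\le x_w+\tau(w)&&\forall ww'\in A(G_S)\\
&\textstyle\sum_{w':(w,w')\in\Pi}z_{ww'}\le1&&\forall w\in V(G_S)\\
&|x_w-x_{w'}|\le H(1-z_{ww'}),\quad z_{ww'}\in\{0,1\}&&\forall(w,w')\in\Pi\\
&x_w\in[\alpha_w,\beta_w]&&\forall w\in V(G_S).
\end{aligned}\tag{4}
$$

**Theorem 11.** *Program (4) has optimal value OPT. It has $O(\mu^2\,\mathrm{OPT}+\mu|\mathcal C|)$ variables and $O(\mu^2\,\mathrm{OPT}+\mu|\mathcal C|+\sigma^*)$ constraints.*

*Proof.* Fix $x$. A node $w$ can set one of its variables $z_{ww'}$ to $1$ exactly when $x_w=0$ or an earlier node on its arc has the same value. The best objective value for $x$ is thus the number of distinct pairs $(a(w),x_w)$ with $x_w\ne0$. By Theorem 6, its minimum is OPT.

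Of two intersecting cells, one contains the left endpoint of the other. A given left endpoint lies in at most $\mu-1$ other cells on its arc. Hence $|\Pi|\le\mu|V(G_S)|$, and Corollary 8 gives the bounds. ∎

## 4 Lower Bounds

One might hope for a program of polynomial size regardless of OPT, or for a factor smaller than $\mu$. This section addresses both.

### 4.1 Building Instances

**Definition 12 (Blueprint).** A *blueprint* consists of a network $D$, an acyclic directed graph $F$, and sets of *releases* $(c,r)$ and *deadlines* $(c,\ell)$ with $c\in V(F)$. Each node $c$ of $F$ is labelled with an arc $a(c)$ of $D$, such that $a(c)a(c')$ is a path whenever $cc'\in A(F)$. We require that $F$ has no isolated nodes and that all $r$ and $\ell$ are at least $\Lambda=\sum_c\tau(c)$.

A *route* is a path $c_1\dots c_n$ in $F$ together with a release $(c_1,r)$ and a deadline $(c_n,\ell)$. It dispatches $c_i$ at time $r+\sum_{j<i}\tau(c_j)$. It is *late* if its lateness $r+\sum_j\tau(c_j)-\ell$ is positive.

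**Lemma 13.** *From a blueprint one can construct, in polynomial time, an SND instance on $D$ and a solution with consolidations $V(F)$. Its dispatch-node graph is acyclic. Its too-long paths are all minimal and correspond to the late routes, with the same dispatch times and lateness.*

*Proof.* Let $\ell^*$ exceed the largest given time by $\Lambda$. Create the following commodities:

- for each arc $cc'$ of $F$, one with path $a(c)a(c')$ and time window $[0,\ell^*]$, placed in $c$ and $c'$;
- for each release $(c,r)$, one with path $a(c)$ and window $[r,\ell^*]$, placed in $c$;
- for each deadline $(c,\ell)$, one with path $a(c)$ and window $[0,\ell]$, placed in $c$.

The consolidations along any walk in $D_S$ form a path in $F$. So $D_S$ is acyclic and its walks have length at most $\Lambda$.

Suppose a walk from $(v,k)$ to $(v',k')$, possibly a single node, is too-long. Extending it along $P_k$ back to $o_k$ and along $P_{k'}$ on to $d_{k'}$ shows that $r_k+\Lambda>\ell_{k'}$. So $k$ comes from a release and $k'$ from a deadline, and the walk has at least one arc. Both commodities have one-arc paths, so the walk runs from $(o_k,k)$ to $(d_{k'},k')$. Such walks are exactly the routes. None properly contains another, since they run from a source of $D_S$ to a sink. ∎

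A *segment* of length $L\ge2$ is a new two-arc path with a new middle node and travel times $1$ and $L-1$. Each of its arcs labels exactly one node of $F$, and these two nodes are joined in $F$.

A *ladder* with unit $B$ is a series of $n$ stages, numbered $0,\dots,n-1$. Stage $i$ consists of two parallel segments of lengths $2$ and $2+B2^i$. In $F$, both segments of a stage lead to both segments of the following stage. For each $p\in[0,2^n)$, exactly one passage through the ladder has length $2n+Bp$.

**Example 14.** Take a ladder with unit $1$, a large release time $r$ at its start, and the deadline $r+2n-1$ at its end. All $2^n$ routes are late and arrive at different times, so $D_{\mathcal W}$ has at least $2^n$ nodes. Giving each arc just its earliest dispatch time is valid. By Corollary 8, $G_S$ has at most $8n$ nodes.

### 4.2 The Complexity of the ORP

Let $N=2^n$. Let $E$ be a set of triples $(g,g',\delta)$ with *types* $g,g'\in[1,m]$ and *offset* $\delta\in[0,N)$, where $g<g'$ if $\delta=0$. These data define a graph $\Gamma$ on $[1,m]\times[0,N)$, in which each triple joins $(g,p)$ to $(g',p+\delta)$ for all $p\in[0,N-\delta)$. We write $\operatorname{ind}(\Gamma)$ for its independence number.

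Hardness results for such periodic graphs are well known, see [8]. We derive the version we need from the NEXP-complete tiling problem [3, 4]. Its input is a set of tiles, horizontal and vertical compatibility relations, a tile $\omega_0$, and a power of two $M\ge2$ in binary. It asks for a compatible tiling of the $M\times M$ grid with $\omega_0$ at $(0,0)$.

**Lemma 15.** *With $N$ and the offsets in binary, deciding $\operatorname{ind}(\Gamma)\ge N$ is NEXP-hard.*

*Proof.* Let $N=M^2$ and identify the grid point $(x,y)$ with the position $x+My$. A type is a tile together with a flag in $\{0,1\}$. Take the following triples $(g,g',\delta)$:

1. $\delta=0$ and $g<g'$;
2. $\delta=N-1$ and the tile of $g$ is not $\omega_0$;
3. $\delta=N-M+1$ and $g$ has flag $1$;
4. $\delta=M$, and the flags differ or the tiles are vertically incompatible;
5. $\delta=1$, $g$ has flag $0$, and the tiles are horizontally incompatible.

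By rule 1, an independent set of size $N$ selects one type per position. Rule 2 fixes the corner tile. Rules 3 and 4 confine flag $1$ to the last column. Rules 4 and 5 then enforce all compatibility conditions. Conversely, a tiling with exactly its last column flagged gives an independent set of size $N$. ∎

**Theorem 16.** *Deciding $\mathrm{OPT}\le K$ is NP-complete if $K$ is given in unary and NEXP-complete if $K$ is given in binary. Both statements hold even for $\mu=2$ and acyclic $D_S$.*

*Proof.* For membership, guess at most $K$ time points and apply Theorem 9. For hardness, we encode $\operatorname{ind}(\Gamma)$ in a blueprint.

*Construction.* Let $B=4m+4$. A first ladder with unit $B$ has its stages in the order $0,\dots,n-1$ and ends at a node $s$. A second one starts at a node $s'$ and has its stages in reverse order. For each type $g$, add a new arc $a_g$ of length $1$ that labels two nodes $c_g$ and $c'_g$ of $F$. Connect these parts, in $D$ and in $F$, by the following segments, all of length at least $2$.

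| From | To | Length |
|---|---|---|
| $s$ | $c_g$ | $4g+1$ |
| $s$ | $c'_g$ | $4g$ |
| $c_g$ | $s'$ | $B-4g-2$ |
| $c'_g$ | $s'$ | $B-4g-1$ |
| $c_g$ | $c'_{g'}$, for each $(g,g',\delta)\in E$ | $B\delta+4(g'-g)-2$ |

Place the release time $r=2\Lambda$ at the start of the first ladder and the deadline $r+4n+BN-2$ at the end of the second.

A route consists of a passage $p$ through the first ladder, a middle part, and a passage $p'$ through the second ladder. The middle part has length $B(\delta+1)$, where $\delta=0$ if it uses no triple. So the route has lateness
$$B(p+\delta+p'+1-N)+2.$$
It is late exactly when $p+\delta+p'\ge N-1$. If equality holds, we call it *tight*, and its losses must lie in $\{0,1\}$.

Put $z(g,p)=r+2n+Bp+4g$. A route through $c_g$ dispatches it at $z(g,p)+1$. A route through $c'_{g'}$ dispatches it at $z(g',p+\delta)$.

On an arc of a segment, the dispatch times of tight routes are congruent modulo $B$. There are $2^i$ of them in stage $i$ of either ladder, $N$ for each segment in the first four rows of the table, and $N-\delta$ for a triple. Their total number is
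$$K_0=8(N-1)+8mN+2\sum_{(g,g',\delta)\in E}(N-\delta).$$
We claim that
$$\mathrm{OPT}=K_0+2mN-\operatorname{ind}(\Gamma).\tag{5}$$

*Lower bound.* Let $\mathcal T$ be valid. By Lemma 1, every dispatch time $t$ of a tight route requires a point in $\{t-1,t\}$ on its arc. On a segment arc these sets are disjoint, so the segments carry at least $K_0$ points.

For $z=z(g,p)$ with $p\in[0,N)$, the arc $a_g$ needs a point in $\{z,z+1\}$ and one in $\{z-1,z\}$. The intervals $[z-1,z+1]$ are disjoint for different $p$. Let $I$ contain the pairs $(g,p)$ for which this interval holds only one point of $\mathcal T_{a_g}$. That point must be $z$.

If an edge of $\Gamma$ joined two elements of $I$, its tight route would have loss $1$ at $c_g$ and then loss $0$ at $c'_{g'}$. This contradicts Lemma 1. So $I$ is independent, and $\mathcal T$ has at least $K_0+2mN-\operatorname{ind}(\Gamma)$ points.

*Upper bound.* Let $I$ be independent. Assign losses to the tight routes as follows, and let $\mathcal T$ consist of the resulting points.

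- On the first ladder and the segments leaving $s$, the loss is $0$.
- On $c_g$, and on a triple segment following it, the loss is $1$ if $(g,p)\in I$ and $0$ otherwise.
- On $c'_{g'}$, the loss is $0$ if $(g',p+\delta)\in I$ and $1$ otherwise.
- On the segments entering $s'$ and the second ladder, the loss is $1$.

This uses $K_0+2mN-|I|$ points. Since $I$ is independent, the losses never decrease along a route. So all tight routes are relaxed too-long.

Now consider any late route with parameters $p,\delta,p'$. Compare it with the tight route that has the same middle part and first passage $p_0=\min\{p,N-1-\delta\}$. Neither loses time in the first ladder. By monotonicity of rounding, the late route has relaxed arrival time at $s'$ at least
$$r+2n+B(p_0+\delta+1)-1\ \ge\ r+2n+B(N-p')-1.$$
The right-hand side is one unit before a tight route with second passage $p'$ reaches $s'$. The points on the second ladder keep the late route at most one unit behind that route's real times. It is therefore relaxed too-long, which proves (5).

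The blueprint and $K_0$ are computable in polynomial time, so Lemma 15 gives NEXP-hardness. For $n=1$ and all offsets zero, $\Gamma$ consists of two copies of an arbitrary graph and all numbers are polynomially bounded. This gives NP-hardness for unary $K$. ∎

**Corollary 17.** *No polynomial-time algorithm turns every ORP instance into a mixed-integer linear program with optimal value OPT.*

*Proof.* Deciding whether such a program has a solution of value at most $K$ is in NP. Theorem 16 would give $\mathrm{NP}=\mathrm{NEXP}$, contradicting the nondeterministic time hierarchy theorem [13]. ∎

### 4.3 Optimality of the Factor $\mu$

We start from a result on linear equations over the integers.

**Theorem 18 (O'Donnell, Wu, and Zhou [11]).** *Assume the Unique Games Conjecture. For every $\eta>0$ there is a positive integer $q$ such that, given a probability distribution on equations $y_i=y_j+b$ with $b\in[-q,q]$, the following cases are NP-hard to distinguish:*

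- *some integer assignment satisfies a random equation with probability at least $1-\eta$;*
- *no integer assignment does so with probability more than $\eta$.*

We may assume $i\ne j$ throughout. Equations with $i=j$ do not depend on the assignment, so they either reveal the case or have probability at most $2\eta$. Removing them then changes $\eta$ only by a constant factor.

A *test* consists of $\mu$ terms $y+b$ on distinct variables. For a list of tests, the *spread* of an assignment is the average number of distinct values taken by the terms of a test. The next lemma uses the familiar device of sampling several neighbours of one variable; compare [7].

**Lemma 19.** *Assume the Unique Games Conjecture, and fix $\mu\ge2$ and $\varepsilon>0$. There is a $q$ such that, given a list of tests with constants in $[-q,q]$ and a number $L$ in unary, the following cases are NP-hard to distinguish:*

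- *some assignment with values in $[0,L)$ has spread at most $1+\varepsilon$;*
- *every integer assignment has spread at least $\mu-\varepsilon$.*

*Proof.* Apply Theorem 18 with a rational $\eta\le\varepsilon/(3\mu^2)$. Create copies $y_j^1,\dots,y_j^\mu$ of each variable. To draw a test, first draw the left index $i$ of a random equation. Conditioned on $i$, draw $\mu$ independent equations $y_i=y_{j_s}+b_s$. The terms of the test are $y^s_{j_s}+b_s$ for $s\in[1,\mu]$.

In the first case, give every copy the value of its original. Each term differs from $y_i$ with probability at most $\eta$, so the expected number of distinct values is at most $1+\mu\eta$. Beforehand, we may shift each connected component of the satisfied equations so that its smallest value is $0$. All values then lie in $[0,L)$, where $L$ is $q$ times the number of variables.

In the second case, fix an assignment to the copies and an index $s$. Let $f_i^s(t)$ be the probability, given $i$, that term $s$ has value $t$, and let $y_i^*$ maximise $f_i^s$. Give each original variable $y_i$, independently and with equal probability, the value $y_i^*$ or $y_i^s$. A random equation then holds with probability at least $\frac14\mathbb E_i\max_tf_i^s(t)$, so this expectation is at most $4\eta$. Terms $s$ and $s'\ne s$ therefore coincide with probability
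$$\mathbb E_i\sum_tf_i^s(t)f_i^{s'}(t)\le4\eta.$$
The expected number of distinct values is thus at least $\mu-2\mu^2\eta$.

The number $m$ of possible tests is polynomial. List each test of probability $p$ exactly $\lceil pm/\eta\rceil$ times. The spread on this list differs from the expectation by at most $\mu\eta$. ∎

We will encode the value of a variable as the loss of a route. Lemma 1 allows the loss to grow along the route, so we repeat the tests until growth is rare.

**Theorem 20.** *Assume the Unique Games Conjecture. For every fixed $\mu\ge2$, it is NP-hard to approximate the ORP within any constant factor smaller than $\mu$ on instances with at most $\mu$ consolidations per arc. This holds even if $D$ is acyclic and $H$ is polynomially bounded.*

On these instances, Theorem 10 achieves the factor $\mu$ in polynomial time.

*Proof.* Take $M$ tests from Lemma 19, and let $n\le\mu M$ be the number of variables occurring in them. Let $C$ be a large integer constant.

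*Construction.* Repeat the list in $R=CnL$ *rounds*, and number the resulting tests $h=1,\dots,RM$. For each $h$, create a *chain* of $C$ arcs of length $1$. Put $B=C+2q+2$.

Each variable $y$ receives its own path in $F$. In the network, this path starts at a new node, traverses the chains of the tests containing $y$ in increasing order, and ends at a new node. Segments provide the connections. Choose their lengths so that the path has total length $(RM+1)B$ and enters chain $h$ after $hB-b$ time units, where $y+b$ is its term in test $h$. All segments then have length at least $2$.

The network is acyclic. It has $Q=RMC$ chain arcs, each with $\mu$ consolidations, and $2(RM\mu+n)\le4\mu Q/C$ segment arcs.

Let $\Delta=L+2q$ and $r=2\Lambda+L$. For $j\in[0,C)$, give each path the release time $r+j\Delta$ at its start and the deadline $r+(RM+1)B-L+j\Delta$ at its end. The route of $y$ with release $j$ and deadline $j'$ has lateness $L+(j-j')\Delta$, so it is late exactly when $j\ge j'$. Losses that work for $j'=j$ also work for $j'<j$. Validity thus depends only on the routes $W_{y,j}$ with $j'=j$, which have lateness $L$.

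On the $i$th arc of chain $h$, a loss $\xi$ of $W_{y,j}$ uses the point
$$r+j\Delta+hB+(i-1)-(\xi+b).\tag{6}$$

*First case.* Give $W_{y,j}$ the constant loss equal to the value of $y$ in the good assignment. By (6), terms of equal value share their points. Hence
$$\mathrm{OPT}\le CQ\,(1+\varepsilon+4\mu/C).$$

*Second case.* Let $\mathcal T$ be valid, fix $j$, and choose losses for all routes $W_{y,j}$ by Lemma 1. Each route increases its loss fewer than $L$ times. So in all but at most $nL=R/C$ rounds, every route has a constant loss on its chain arcs of that round. In each such round, these constants form an assignment, whose spread is at least $\mu-\varepsilon$.

By (6), the routes with index $j$ use at least $(1-1/C)Q(\mu-\varepsilon)$ points on chain arcs. The values $\xi+b$ lie in $[-q,L+q)$, an interval with $\Delta$ elements, so different $j$ use different points. Hence
$$\mathrm{OPT}\ge CQ\,(1-1/C)(\mu-\varepsilon).$$

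The ratio of the two bounds tends to $\mu$ as $\varepsilon\to0$ and $C\to\infty$. Counting $0$ and $H$ adds at most $2Q(1+4\mu/C)$ to the objective, which does not change this limit. ∎

## 5 Discussion of Some Modifications

### 5.1 Several Solutions and Weighted Objectives

One strategy in [6] refines for all relaxation solutions found so far. Section 3 applies unchanged to the disjoint union of their dispatch-node graphs, with $\mu$ and $\sigma$ counting the consolidations of all these solutions. Since Theorem 10 holds arc by arc, its guarantee also extends to arbitrary non-negative arc weights.

### 5.2 Stronger Elimination Criteria

A solution is feasible for the relaxation exactly when its dispatch-node graph has no relaxed too-long path [6, Section 3.2]. A walk is *eliminated* if it occurs in no such solution. In general, being relaxed too-long is sufficient for this but not necessary.

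For the instances of Lemma 13, the two notions agree. Suppose a too-long path $W$ with commodities $k_0,\dots,k_n$ is not relaxed too-long. Keep all commodity paths, consolidate $k_{i-1}$ with $k_i$ on the $i$th arc of $W$, and make all other consolidations singletons. Then $W$ is the only too-long path of the new solution. This solution is therefore feasible for the relaxation, so $W$ is not eliminated.

Consequently, the hardness results of Section 4 persist if we only ask that all minimal too-long paths be eliminated.

## 6 Conclusion

The conflicts of a solution have an exact representation whose size and construction time are governed by the smallest refinement, whatever the length of the horizon. It solves the ORP when each arc carries one consolidation and gives a $\mu$-approximation in general. No mixed-integer formulation can be built in polynomial time, and under the Unique Games Conjecture the factor $\mu$ cannot be improved unless $\mathrm P=\mathrm{NP}$.

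These results are theoretical, and we have not measured the effect of Algorithm 1 or program (4) within a DDD solver. The question raised in [6] of characterising eliminated paths in general instances remains open.
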